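\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}[1]{\mathbb{L}^2(#1)}
\newcommand{\ma}{\measuredangle}
\newcommand{\tma}{\tilde{\measuredangle}}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On the equivalence of curvature bounds\\ in Lorentzian pre-length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

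\begin{abstract}
Beran, Kunzinger and Rott proved that fifteen notions of sectional curvature bounds for Lorentzian pre-length spaces agree under several additional assumptions. We show that on a geodesic comparison neighbourhood no such assumption is needed, except for those strict conditions which assert causal relations in the space itself. These require regularity and causal closedness, and neither can be omitted. In particular, triangle comparison from below implies the triangle inequality of angles that previously had to be assumed. In contrast, this inequality cannot be removed from the definition of angle comparison. The counterexample comes from a complete geodesic metric space which satisfies hinge comparison but has no lower curvature bound.
\end{abstract}

\tableofcontents

\section{Introduction}

Lorentzian pre-length spaces were introduced by Kunzinger and S\"amann \cite{KS18} as a counterpart of metric spaces in which time separation replaces distance. Following the smooth theory of \cite{AB08}, they defined sectional curvature bounds by triangle comparison. As in Alexandrov geometry (cf.\ \cite{BBI01,BGP92,AKP19}), it is important to be able to pass freely between this definition and others.

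Formulations based on hyperbolic angles were given in \cite{BS22,BMS22}. Beran, Kunzinger and Rott \cite{BKR24} added four-point and convexity conditions and arrived at a list of fifteen notions. (A further four-point condition for upper bounds, which we do not discuss, appears in \cite{BR25}.) Their main result, \cite[Theorem 5.1]{BKR24}, states that these notions agree on strongly causal, regular and locally $D_K$-geodesic spaces, with one more assumption in each direction. For upper bounds this is local causal closedness. For lower bounds it is the inequality
\begin{equation}\label{eq:T}
\ma_x(\alpha,\gamma)\le \ma_x(\alpha,\beta)+\ma_x(\beta,\gamma)\tag{T}
\end{equation}
for distance realizers from $x$ such that $\beta$ has the time orientation opposite to that of $\alpha$ and $\gamma$.

Inequality \eqref{eq:T} was known to follow from triangle comparison under geodesic prolongation \cite[Theorem 4.5(ii)]{BS22}. The Toponogov theorem of Beran, Harvey, Napper and Rott \cite{BHNR23} is formulated for angle comparison, and they point out that the equivalence with triangle comparison is known only under \eqref{eq:T}. As to regularity, Beran, Harvey and S\"amann \cite{BHS26} recently showed that for lower bounds it may be replaced by the assumptions that the space is locally distinguishing and not locally timelike isolating, because these force regularity.

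In this work we remove these hypotheses wherever this is possible. Theorem \ref{thm:main} shows that on one and the same geodesic neighbourhood all notions are equivalent whenever they are defined, with the exception of the strict conditions that assert causal relations in the space. Neither \eqref{eq:T} nor any causality assumption beyond chronology is used, and triangle comparison agrees with the four-point conditions even if realizers contain null pieces. The exceptional conditions join the list under regularity and causal closedness, and examples show that neither can be dropped. As a consequence, the Toponogov theorem holds for triangle comparison as it stands.

Inequality \eqref{eq:T} also occurs as an axiom in the definitions of angle and hinge comparison, and one may hope that it is redundant there as well. Theorem \ref{thm:angle} disproves this. The metric analogue is a question recorded in \cite[Chapter 8]{AKP19}: is a complete geodesic space an Alexandrov space if all of its angles exist and are at least as large as their comparison angles? Theorem \ref{thm:metric} answers it in the negative. We make no claim about locally compact spaces, so the globally hyperbolic case of the Lorentzian question remains open.

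\section{Preliminaries}

We refer to \cite{KS18} for the basic theory and follow the sign conventions of \cite{BKR24}.

\begin{rem}[Notations and conventions]\label{rem:conv}
Throughout, $X$ is a chronological Lorentzian pre-length space and $K\in\R$.
\begin{enumerate}[label=(\alph*)]
\item $\lm K$ is the model space, and $D_K=\pi/\sqrt{-K}$ for $K<0$, $D_K=\infty$ otherwise. Bars, tildes and hats mark points of comparison triangles, hinges and four-point configurations.
\item We put $|pq|=\max\{\tau(p,q),\tau(q,p)\}$. All configurations in $X$ are assumed to satisfy \emph{size bounds}, i.e., $|pq|<D_K$ for any two of their points. Auxiliary points in our proofs inherit this by the reverse triangle inequality.
\item All curvature conditions are invariant under time reversal, and we use the resulting \emph{duals} of our statements freely.
\item We repeatedly use the following \emph{gap argument}. If a continuous function $h\ge0$ on an interval is positive somewhere, and $h\ge c>0$ wherever $h>0$, then $h\ge c$ everywhere.
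\end{enumerate}
\end{rem}

\begin{defi}[$K$-domains and realizers]
An open set $U\subseteq X$ is a \emph{$K$-domain} if:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $(U\times U)\cap\tau^{-1}([0,D_K))$ is open and $\tau$ is continuous on it.
\item\label{D2} $U$ is \emph{$D_K$-geodesic}: any $a\ll b$ in $U$ with $\tau(a,b)<D_K$ are joined by a distance realizer $[a,b]$ in $U$.
\end{enumerate}
A point $m$ of such a realizer is \emph{initial} if $\tau(a,m)=0$, \emph{terminal} if $\tau(m,b)=0$, and \emph{inner} otherwise. A triple $(a,m,b)$ is \emph{aligned} if $a\ll m\ll b$ or $b\ll m\ll a$, and $|ab|=|am|+|mb|$. The space $X$ is \emph{regular} if all realizers between timelike related points are timelike curves.
\end{defi}

Along a realizer in a $K$-domain, $\tau$ is additive and continuous. Hence $\tau(a,\cdot)$ takes every value in $(0,\tau(a,b))$ at an inner point. By concatenation, $(a,m,b)$ is aligned if and only if $m$ is an inner point of some realizer between $a$ and $b$. In a regular space $a$ is the only initial and $b$ the only terminal point of $[a,b]$.

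Let $\md$ be the solution of
\begin{equation}\label{eq:ode}
g''-Kg=1
\end{equation}
with $\md(0)=\md'(0)=0$, and let $\sn=\md'$ and $\cn=\sn'=1+K\md$. For $r,s\in(0,D_K)$, $\omega\ge0$ and $\sigma=\pm1$ put
\[
\Phi_\sigma(r,s,\omega)=\md s+\md r\,\cn s+\sigma\sn r\,\sn s\,\cosh\omega .
\]
The \emph{sign} $\sigma$ of a hinge is $-1$ if its sides have the same time orientation, and $+1$ otherwise. We use the law of cosines in the following form, cf.\ \cite[Lemma 2.4]{BS22} and \cite[Lemma 4.27]{BKR24}.

\begin{lem}[Law of cosines]\label{lem:loc}
Let $(\tilde p,\tilde x,\tilde q)$ be a hinge in $\lm K$ with side lengths $r,s$, angle $\omega$ and sign $\sigma$, and let $\Phi=\Phi_\sigma(r,s,\omega)$. Then $\tilde p,\tilde q$ are causally related if and only if $\Phi\ge0$, and $\md|\tilde p\tilde q|=\max\{\Phi,0\}$. The only exception occurs for $K<0$, $\sigma=1$, where we assume $r+s<D_K$, and where $|\tilde p\tilde q|\ge D_K$ if $\Phi\ge\md D_K$.
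\end{lem}

\begin{defi}[Comparison angles and angles]
Let $p,q$ be timelike related to $x$. Set $\sigma=-1$ if both lie in $I^+(x)$ or both in $I^-(x)$, and $\sigma=1$ otherwise. The \emph{comparison angle} $\tma_x(p,q)$ is the unique $\omega\ge0$ with
\[
\md|pq|=\Phi_\sigma(|xp|,|xq|,\omega),
\]
and $\tma^S_x(p,q)=\sigma\tma_x(p,q)$. For timelike curves $\alpha,\beta$ from $x$, the \emph{angle} $\ma_x(\alpha,\beta)\in[0,\infty]$ is the limit of $\tma_x(\alpha(s),\beta(t))$ as $s,t\to0$ through causally related pairs, if it exists, and $\ma^S_x=\sigma\ma_x$. The \emph{upper angle} is the corresponding $\limsup$.
\end{defi}

The comparison angle exists by the reverse triangle inequality, as $\Phi_\sigma(r,s,0)=\md|r+\sigma s|$, and it is continuous in the three lengths. It is the usual one if $p,q$ are causally related, but it will be convenient to have it for unrelated points too. Angles do not depend on $K$ \cite[Proposition 2.14]{BS22}.

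Let $(\tilde p,\tilde x,\tilde q)$ be a model hinge of angle $\omega$ with the side lengths and time orientations of $(p,x,q)$. Lemma \ref{lem:loc} gives
\begin{align}
\tma^S_x(p,q)\ge\sigma\omega&\iff |pq|\ge|\tilde p\tilde q|,\label{eq:ge}\\
\tma^S_x(p,q)\le\sigma\omega&\iff |pq|\le|\tilde p\tilde q|\text{ and }\tilde p,\tilde q\text{ are causally related}.\label{eq:le}
\end{align}
For $\sigma=-1$, the direction of a timelike relation between the endpoints is determined by which side is longer, both in $X$ and in $\lm K$. So these inequalities are equivalent to the corresponding ones for $\tau(p,q)$ and $\tau(q,p)$.

\section{Curvature comparison for Lorentzian pre-length spaces}

We recall the fifteen notions, numbered as in \cite[Theorem 5.1]{BKR24}. Each one defines when $U$ is a $(\ge K)$- (resp.\ $(\le K)$-)comparison neighbourhood. The space has the corresponding curvature bound if it is covered by such neighbourhoods.

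\begin{defi}[Triangle comparison]
Let $U$ be a $K$-domain. A \emph{causal triangle} $\Delta(x,y,z)$ consists of points $x\le y\le z$, with at least one of these two relations timelike, and realizers between the timelike related vertices. It is \emph{timelike} if $x\ll y\ll z$. Points on timelike sides have comparison points at the same distances from the endpoints of the side. For such points $p,q$ consider
\begin{equation}\label{eq:tri}
\tau(p,q)\le\tau(\bar p,\bar q)\qquad(\text{resp.\ }\ge).
\end{equation}
Notion (i) requires \eqref{eq:tri} for all timelike triangles in $U$, and (iii) for all causal ones. The \emph{strict} notion (v) adds to (iii) that $p\le q\Rightarrow\bar p\le\bar q$ (resp.\ $\Leftarrow$). The \emph{one-sided} notions (ii), (iv), (vi) restrict (i), (iii), (v) to pairs consisting of a vertex and a point of the opposite side.
\end{defi}

\begin{defi}[Monotonicity, angle, hinge and convexity conditions]
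These are defined only for regular $X$. Let $U$ be a $K$-domain, and let $\alpha,\beta$ range over timelike realizers in $U$ from a common point $x$, with endpoints $p,q$.
\begin{itemize}
\item[(vii)] \emph{Monotonicity}: $\tma_x^S(\alpha(s),\beta(t))$ is increasing (resp.\ decreasing) on the set of causally related pairs. Notion (viii) requires this in each variable separately.
\item[(ix)] \emph{Angle comparison}: angles exist, and $\ma^S_x(\alpha,\beta)\le\tma^S_x(p,q)$ (resp.\ $\ge$) if $p,q$ are causally related. For lower bounds, \eqref{eq:T} is required in addition.
\item[(x)] \emph{Hinge comparison}: angles exist, and $\ma^S_x(\alpha,\beta)\neq+\infty$ (resp.\ $-\infty$). If the angle is finite, then $|pq|\ge|\tilde p\tilde q|$ (resp.\ $\le$) for the model hinge with this angle. For lower bounds, \eqref{eq:T} is required in addition.
\item[(xv)] \emph{$\tau$-convexity} (resp.\ \emph{concavity}): let $p\in U$ and let $\gamma$ be a realizer in $U$ parametrized by $\tau$-arclength. Put $f(t)=\md|p\gamma(t)|$ on the closure of the set of those $t$ for which $\gamma(t)$ is causally related to $p$. If $t_1<t_2<t_3$ lie in this domain and $g$ solves \eqref{eq:ode} with $g=f$ at $t_1,t_3$, then $f(t_2)\le g(t_2)$ (resp.\ $\ge$).
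\end{itemize}
\end{defi}

\begin{defi}[Four-point conditions]
A \emph{causal configuration} $(y,x,z_1,z_2)$ satisfies $y\ll x\le z_i$ for $i=1,2$. It is \emph{timelike} if $x\ll z_i$ for both $i$, \emph{endpoint-causal} if $z_1\le z_2$, and \emph{straight} if $|yz_i|=|yx|+|xz_i|$ for some $i$. Its \emph{comparison configuration} consists of comparison triangles $\Delta(\hat y,\hat x,\hat z_i)$ on opposite sides of the \emph{axis}, the line through $\hat y$ and $\hat x$.

Let $U$ be open and satisfy \ref{D1}. For lower bounds, notions (xi) and (xiii) require
\begin{equation}\label{eq:4pt}
\tau(z_1,z_2)\ge\tau(\hat z_1,\hat z_2)
\end{equation}
for all timelike, respectively causal, endpoint-causal configurations in $U$. Notion (xii) requires
\begin{equation}\label{eq:4ptx}
\tma_x(z_1,z_2)\le\tma_x(y,z_1)+\tma_x(y,z_2)
\end{equation}
for all timelike endpoint-causal configurations. The \emph{strict} notion (xiv) requires \eqref{eq:4pt} and $\hat z_1\le\hat z_2\Rightarrow z_1\le z_2$ for all causal configurations.

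For upper bounds, $\tau$-midpoints are required to exist in $U$, only straight endpoint-causal configurations are considered, the inequalities are reversed, and (xiv) adds to (xiii) that $\hat z_1\le\hat z_2$. In all cases the dual conditions are imposed as well.
\end{defi}

Angles in $\lm K$ are additive, so
\begin{equation}\label{eq:add}
\begin{split}
\ma_{\hat y}(\hat z_1,\hat z_2)&=\tma_y(x,z_1)+\tma_y(x,z_2),\\
\ma_{\hat x}(\hat z_1,\hat z_2)&=\tma_x(y,z_1)+\tma_x(y,z_2),
\end{split}
\end{equation}
the second identity being for timelike configurations.

All our implications pass through the following weak form of (xv), which involves only timelike relations and makes sense without regularity.

\begin{defi}[Jensen condition]
A $K$-domain $U$ satisfies the \emph{lower} (resp.\ \emph{upper}) \emph{Jensen condition} if the following holds for every aligned triple $(a,m,b)$ in $U$ and every $p\in U$ that is timelike related to each of $a,m,b$. If $g$ solves \eqref{eq:ode} with $g(0)=\md|pa|$ and $g(|ab|)=\md|pb|$, then
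\begin{equation}\label{eq:J}
\md|pm|\le g(|am|)\qquad(\text{resp.\ }\ge).\tag{J}
\end{equation}
\end{defi}

\begin{lem}[Angle versions of the Jensen condition]\label{lem:J}
For given $a,m,b,p$, inequality \eqref{eq:J} is equivalent to
\begin{equation}\label{eq:J1}
\tma_a^S(m,p)\le\tma_a^S(b,p)\qquad(\text{resp.\ }\ge).\tag{J1}
\end{equation}
If $b,p$ both lie in $I^+(m)$ or both in $I^-(m)$, it is also equivalent to
\begin{equation}\label{eq:J2}
\tma_m(b,p)\le\tma_m(a,p)\qquad(\text{resp.\ }\ge).\tag{J2}
\end{equation}
The first equivalence only needs $p$ to be timelike related to $a$.
\end{lem}

\begin{proof}
Put $t_0=|am|$, $L=|ab|$, and abbreviate $C=\sigma\cosh\tma$. Let $g_1$ solve \eqref{eq:ode} with values $\md|pa|,\md|pm|$ at $0,t_0$, and let $g_2$ solve it with values $\md|pm|,\md|pb|$ at $t_0,L$. Every solution $u$ satisfies $u(t+s)=\md s+u(t)\cn s+u'(t)\sn s$. Comparing this with $\Phi_\sigma$ yields
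\begin{align*}
g_1'(0)&=\sn|pa|\,C_a(m,p), & g'(0)&=\sn|pa|\,C_a(b,p),\\
g_1'(t_0)&=-\sn|pm|\,C_m(a,p), & g_2'(t_0)&=\sn|pm|\,C_m(b,p).
\end{align*}
Two solutions that agree at $t$ differ by a multiple of $\sn(\cdot-t)$, and $\sn>0$ on $(0,D_K)$. Hence the inequalities
\[
g_1(t_0)\le g(t_0),\quad g_1'(0)\le g'(0),\quad g_1(L)\le g(L)=g_2(L),\quad g_1'(t_0)\le g_2'(t_0)
\]
are equivalent, and so are their reverses. The first is \eqref{eq:J}, the second is \eqref{eq:J1}, and the last is \eqref{eq:J2}.
\end{proof}

\begin{pop}[Every notion implies the Jensen condition]\label{pop:toJ}
If a $K$-domain $U$ is a $(\ge K)$- (resp.\ $(\le K)$-)comparison neighbourhood in any of the senses (i)--(xv), then it satisfies the lower (resp.\ upper) Jensen condition.
\end{pop}

\begin{proof}
Let $a,m,b,p$ be as in \eqref{eq:J}. By symmetry and duality we may assume $a\ll m\ll b$ and $m\ll p$.

Each of (i)--(vi) contains (ii). The points $a,b,p$ span a timelike triangle with $m$ on the side $[a,b]$, so $0<|pm|\le|\bar p\bar m|$ (resp.\ $|pm|\ge|\bar p\bar m|$). By \eqref{eq:le} (resp.\ \eqref{eq:ge}) this gives \eqref{eq:J1}. Notions (vii) and (viii) contain \eqref{eq:J1}, and (xv) contains \eqref{eq:J}.

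For the four-point conditions, write $\{b,p\}=\{z_1,z_2\}$ with $z_1\ll z_2$. Then $(a,m,z_1,z_2)$ is timelike, straight and endpoint-causal, and $\ma_{\hat m}(\hat z_1,\hat z_2)=\tma_m(a,p)$ by \eqref{eq:add}. Thus (xii) contains \eqref{eq:J2}. Notions (xi), (xiii) and (xiv) give \eqref{eq:J2} by \eqref{eq:ge} (resp.\ \eqref{eq:le}).

By \eqref{eq:ge} and \eqref{eq:le}, notion (x) implies the inequality in (ix) for timelike related endpoints, and only this case will be used. Let $\alpha,\beta,\gamma$ be realizers from $m$ to $b,a,p$, parametrized by $\tau$-arclength. Then $\ma_m(\alpha,\beta)=0$. For lower bounds, \eqref{eq:T} gives
\[
\tma_m(b,p)\le\ma_m(\alpha,\gamma)\le\ma_m(\beta,\gamma)\le\tma_m(a,p).
\]
For upper bounds the two outer inequalities are reversed, so it remains to show $\ma_m(\beta,\gamma)\le\ma_m(\alpha,\gamma)$, cf.\ \cite[Theorem 4.5(i)]{BS22}. Put $u=\tau(\beta(t),\gamma(s))$ and $v=\tau(\gamma(s),\alpha(t))$. For fixed $t$ and $s\to0$ we have $u,v\to t$ and $u+v\le2t$. The comparison angles for $K=0$ therefore satisfy
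\[
\cosh\tma_m(\beta(t),\gamma(s))\le\frac{u^2-t^2}{2st}\le\frac{(u+t)(t-v)}{2st}\le\frac{u+t}{t+v}\cosh\tma_m(\alpha(t),\gamma(s)).
\]
Let $s\to0$ and then $t\to0$.
\end{proof}

\section{Consequences of the Jensen condition}

In this section $U$ is a $K$-domain containing all points and realizers under consideration. Regularity is assumed only in Section \ref{sec:reg}.

\subsection{Lower curvature bounds}

Here $U$ satisfies the lower Jensen condition. The first lemma is essentially contained in the proof of \cite[Theorem 3.4]{BHS26}.

\begin{lem}[Null pieces for lower bounds]\label{lem:nullL}
Let $y\ll x$ and let $\tau(y,p)<D_K$. Then $\tau(\cdot,p)$ is constant on the set of terminal points of any realizer $[y,x]$. In particular, $\tau(w,p)\to\tau(x,p)$ for inner points $w\in[y,x]$ with $\tau(w,x)\to0$.
\end{lem}

\begin{proof}
Let $x'$ be the first terminal point and $c=\tau(x',p)$. Then $\tau(\cdot,p)\le c$ at all terminal points, so we may assume $c>0$. Let $x''$ be terminal with $x''\ll p$. For inner $w$, \eqref{eq:J} for the triple $(y,w,x'')$ gives $\md c\le\md\tau(w,p)\le g(|yw|)$. The right-hand side tends to $\md\tau(x'',p)$ as $|yw|\to|yx|$, so $\tau(x'',p)\ge c$. The gap argument extends this to all terminal points. The last claim follows since $w\to x'$.
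\end{proof}

\begin{lem}[Adjacent angles]\label{lem:adj}
Let $a\ll m\ll b$ be aligned and let $m\ll p$. Then $\tma_m(b,p)\le\tma_m(a,p)$, whether or not $b$ and $p$ are related.
\end{lem}

\begin{proof}
Let $(\tilde b,\tilde m,\tilde p)$ be the model hinge with angle $\theta=\tma_m(a,p)$. By \eqref{eq:ge} we have to show $|bp|\ge|\tilde b\tilde p|$. We may assume that the right-hand side is positive, and write $\{b,p\}=\{e,f\}$ with $\tilde e\ll\tilde f$. By the gap argument it suffices to prove $\tau(e',f)\ge\tau(\tilde e,\tilde f)$ for all $e'\in[m,e]$ with $e'\ll f$.

If $e'$ is initial, the dual of Lemma \ref{lem:nullL} gives $\tau(a,e')=\tau(a,m)$. So $[a,m]$ followed by $[m,e']$ is a realizer on which $m$ is terminal. Lemma \ref{lem:nullL} then gives $\tau(e',f)=\tau(m,f)\ge\tau(\tilde e,\tilde f)$.

Now let $m\ll e'$. If $e=b$, then \eqref{eq:J2} for $(a,m,e')$ gives $\tma_m(e',f)\le\theta$. If $e=p$, then \eqref{eq:J2} for $(a,m,b)$ gives $\tma_m(e',f)\le\tma_m(a,e')\le\theta$. Here the last step is \eqref{eq:J1} if $e'$ is inner, and follows from $\tau(a,e')\le\tau(a,p)$ if $e'$ is terminal. In both cases \eqref{eq:ge} yields $\tau(e',f)\ge\tau(\tilde e',\tilde f)\ge\tau(\tilde e,\tilde f)$.
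\end{proof}

The next result is the key to removing \eqref{eq:T}. Two ideas in its proof are borrowed from metric geometry (cf.\ \cite{BGP92,AKP19}). Step 1 follows the usual proof of the triangle inequality of angles. Step 2 moves the centre of the configuration into the interior of a realizer, where no prolongation has to be assumed.

\begin{pop}[Four-point inequality]\label{pop:4L}
Every causal configuration $(y,x,z_1,z_2)$ satisfies \eqref{eq:4pt} and
\begin{equation}\label{eq:4pty}
\tma_y(z_1,z_2)\le\tma_y(x,z_1)+\tma_y(x,z_2).
\end{equation}
Every timelike configuration satisfies \eqref{eq:4ptx}. In particular, (xi), (xii) and (xiii) hold.
\end{pop}

\begin{proof}
By \eqref{eq:ge} and \eqref{eq:add}, each of \eqref{eq:4pty} and \eqref{eq:4ptx} is equivalent to $|z_1z_2|\ge|\hat z_1\hat z_2|$, which implies \eqref{eq:4pt}.

\emph{Step 1.} Suppose that the configuration is timelike and that $(y,x,x^+)$ is aligned for some $x^+$. Put $\theta_i=\tma_x(y,z_i)$. By symmetry we may assume $\hat z_1\ll\hat z_2$. Fix realizers $[x,z_i]$ and $[x,x^+]$. For inner points $e_i\in[x,z_i]$ and $m\in[x,x^+]$, Lemma \ref{lem:adj} and \eqref{eq:J1} give
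\begin{equation}\label{eq:small}
\tma_x(m,e_i)\le\tma_x(y,e_i)\le\theta_i .
\end{equation}

Let $\delta>0$. In $\lm K$ draw three future-directed geodesics from a point $\tilde x$: a middle one, and two on opposite sides of it at angles $\theta_1+\delta$ and $\theta_2+\delta$. Choose $e_2$ with $|xe_2|<|xx^+|$, and let $\tilde e_i$ be the point at distance $|xe_i|$ on the $i$-th outer geodesic. If $|xe_1|$ is small enough, then $\tilde e_1\ll\tilde e_2$. The segment between these points crosses the middle geodesic at some $\tilde m$ with $\tilde e_1\ll\tilde m\ll\tilde e_2$. Choose $m\in[x,x^+]$ with $|xm|=|\tilde x\tilde m|$. By \eqref{eq:small} and \eqref{eq:ge} we have $e_1\ll m\ll e_2$ and
\[
\tau(e_1,e_2)\ge\tau(e_1,m)+\tau(m,e_2)\ge\tau(\tilde e_1,\tilde m)+\tau(\tilde m,\tilde e_2)=\tau(\tilde e_1,\tilde e_2).
\]
Thus $\tma_x(e_1,e_2)\le\theta_1+\theta_2+2\delta$.

Now let $z'\in[x,z_1]$ satisfy $x\ll z'\ll z_2$. Such points exist, for instance $e_1$. Repeating the above with $e_1\ll z'$ and using \eqref{eq:J1} twice, we get
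\[
\tma_x(z',z_2)\le\tma_x(e_1,z_2)\le\tma_x(e_1,e_2)\le\theta_1+\theta_2+2\delta .
\]
As $\delta$ is arbitrary, \eqref{eq:ge} gives $\tau(z',z_2)\ge\tau(\hat z',\hat z_2)\ge\tau(\hat z_1,\hat z_2)$. The gap argument on the part of $[x,z_1]$ from one such point to $z_1$ yields $\tau(z_1,z_2)\ge\tau(\hat z_1,\hat z_2)$.

\emph{Step 2.} For a general causal configuration let $w$ be an inner point of $[y,x]$. Step 1 applies to $(y,w,z_1,z_2)$ with $x^+=x$, so
\[
\tma_y(z_1,z_2)\le\tma_y(w,z_1)+\tma_y(w,z_2).
\]
Let $|yw|\to|yx|$. Then $|wz_i|\to|xz_i|$ by Lemma \ref{lem:nullL}, and \eqref{eq:4pty} follows.
\end{proof}

\begin{cor}[Triangle inequality of angles]\label{cor:T}
Inequality \eqref{eq:T} holds at every $x\in U$, even for upper angles between arbitrary timelike curves with the stated time orientations.
\end{cor}

\begin{proof}
Apply \eqref{eq:4ptx} or its dual to $(\beta(r),x,\alpha(s),\gamma(t))$, which satisfies size bounds for small $r,s,t$ by \ref{D1}, and take the $\limsup$.
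\end{proof}

\begin{pop}[Triangle comparison from below]\label{pop:triL}
Notion (v) holds, and hence so do all of (i)--(vi).
\end{pop}

\begin{proof}
Let $p,q$ lie on timelike sides of a causal triangle $\Delta(x,y,z)$. We first reduce \eqref{eq:tri} to the case where each of $p,q$ is an inner point or a vertex. If $p$ is terminal, then $\tau(p,q)\le\tau(w,q)$ for the inner points $w$ of its side, and we can let $\bar w\to\bar p$. If $p$ is initial, replacing it by the first vertex of its side does not decrease $\tau(p,q)$ and does not change $\bar p$. The point $q$ is treated dually.

We may also assume that $p\ll q$ and that $p,q$ are not on a common side. Then there is a vertex $v\ne p,q$ with timelike sides $[v,u_1]\ni p$ and $[v,u_2]\ni q$. By \eqref{eq:le} it suffices to show $\tma_v^S(p,q)\le\tma_v^S(u_1,u_2)$. For $v=y$ this follows from at most two applications of \eqref{eq:J1}. For $v=x$, the configuration $(x,p,u_1,u_2)$ is causal and $\tma_x(p,u_1)=0$. So \eqref{eq:4pty} and \eqref{eq:J1} give
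\[
\tma_x(u_1,u_2)\le\tma_x(p,u_2)\le\tma_x(p,q),
\]
as required. The case $v=z$ is dual. This proves \eqref{eq:tri}.

Finally, let $p\le q$. If $p$ is not initial, choose points $w\ll p$ on its side with $\bar w\to\bar p$. Then $\bar w\ll\bar q$ by \eqref{eq:tri}, so $\bar p\le\bar q$. We argue dually if $q$ is not terminal. In the remaining case $\bar p\in\{\bar x,\bar y\}$ and $\bar q\in\{\bar y,\bar z\}$, so again $\bar p\le\bar q$.
\end{proof}

\subsection{Upper curvature bounds}

Now let $U$ satisfy the upper Jensen condition. Null pieces are controlled by a different argument.

\begin{lem}[Null pieces for upper bounds]\label{lem:nullU}
Let $a\le a'\ll w\ll b$ and $\tau(a,b)=\tau(a',b)$. Then $\tau(a,w)=\tau(a',w)$.
\end{lem}

\begin{proof}
Put $L=\tau(a,b)$ and $l=\tau(a',w)$. For $0<s<l$ choose $e_s\in[a',w]$ with $\tau(a',e_s)=s$. By \eqref{eq:J} for $(a',e_s,w)$ and $p=b$, the quantity $\md\tau(e_s,b)$ is bounded below by a smooth function of $s$ with value $\md L$ at $0$. Hence there is a constant $C$ with $\tau(e_s,b)\ge L-Cs$ for small $s$. The reverse triangle inequality gives $\tau(a,e_s)\le Cs$.

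Now apply \eqref{eq:J} to $(e_r,e_s,w)$ and $p=a$, and let $r\to0$. Since $\tau(a,e_r)\to0$, we obtain
\[
\md s+B\sn s\le\md\tau(a,e_s)=O(s^2),\qquad B=\frac{\md\tau(a,w)-\md l}{\sn l}.
\]
Letting $s\to0$ shows $B\le0$, i.e., $\tau(a,w)\le l$. The opposite inequality holds since $a\le a'$.
\end{proof}

\begin{pop}[Triangle comparison from above]\label{pop:triU}
Notion (iii) holds, and hence so do (i), (ii) and (iv).
\end{pop}

\begin{proof}
Let $p,q$ lie on timelike sides of a causal triangle $\Delta(x,y,z)$. We reduce \eqref{eq:tri} to inner points. If $p$ is initial, then $\tau(p,q)\ge\tau(w,q)$ for the inner points $w$ of its side, and we can let $\bar w\to\bar p$. If $p$ is terminal, then $\tau(\bar p,\bar q)=0$ unless $p\in[x,y]$ and $y\ll z$. In that case we replace $p$ by $y$, which is initial on $[y,z]$. The point $q$ is treated dually.

It remains to prove $|pq|\ge|\bar p\bar q|$ for inner points on different sides. If these sides meet at $y$, this follows from two applications of \eqref{eq:J1} and from \eqref{eq:ge}. By duality we are left with $p\in[x,y]$ and $q\in[x,z]$. In view of \eqref{eq:ge}, it suffices to show
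\begin{equation}\label{eq:two}
\tma_x(p,q)\le\tma_x(p,z)\le\tma_x(y,z).
\end{equation}

For inner points $w\in[x,y]$ with $p\ll w$, \eqref{eq:J1} gives $\tma_x(p,z)\le\tma_x(w,z)$. Since $|wz|\ge|yz|$, letting $|xw|\to|xy|$ proves the second inequality.

For the first, let bars refer to a comparison triangle for the timelike triangle $\Delta(x,p,z)$. By \eqref{eq:ge} we have to show $|pq|\ge|\bar p\bar q|$, and by duality we may assume $\bar q\ll\bar p$. Let $q'$ be a point of $[x,z]$ between $x$ and $q$ with $q'\ll p$. If $q'$ is initial, Lemma \ref{lem:nullU} gives $\tau(q',p)=\tau(x,p)\ge\tau(\bar q,\bar p)$. If $q'$ is inner, \eqref{eq:J1} and \eqref{eq:ge} give $\tau(q',p)\ge\tau(\bar q',\bar p)\ge\tau(\bar q,\bar p)$. The gap argument finishes the proof.
\end{proof}

\begin{pop}[Four-point conditions from above]\label{pop:4U}
Notions (xi)--(xiv) hold.
\end{pop}

\begin{proof}
Midpoints exist by \ref{D2}. Let $(y,x,z_1,z_2)$ be causal, straight and endpoint-causal, say $|yz_i|=|yx|+|xz_i|$, and let $j$ be the other index. By \eqref{eq:add}, $\ma_{\hat y}(\hat z_1,\hat z_2)=\tma_y(x,z_j)$. We claim that this is at most $\tma_y(z_1,z_2)$.

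If $x\ll z_i$, then $x$ lies on a side of a causal triangle $\Delta(y,z_1,z_2)$, and the claim follows from Proposition \ref{pop:triU} and \eqref{eq:ge}. Otherwise $|yx|=|yz_i|$ and $\tau(z_j,z_i)\le\tau(x,z_i)=0$. Thus $|z_iz_j|=\tau(z_i,z_j)\le|xz_j|$, and the claim follows from the definition of comparison angles.

Since $|yz_1|\le|yz_2|$, \eqref{eq:le} now gives $\hat z_1\le\hat z_2$ and $\tau(z_1,z_2)\le\tau(\hat z_1,\hat z_2)$. This is (xiv), which contains (xi) and (xiii). For timelike configurations, \eqref{eq:le} at the vertex $x$ gives (xii).
\end{proof}

\subsection{Regular spaces}\label{sec:reg}

The arguments for the following proposition are close to those of \cite{BS22,BKR24}, with Corollary \ref{cor:T} in place of an assumption.

\begin{pop}[Monotonicity, angles, hinges and convexity]\label{pop:reg}
If $X$ is regular and $U$ satisfies the lower (resp.\ upper) Jensen condition, then (vii)--(x) and (xv) hold for lower (resp.\ upper) bounds.
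\end{pop}

\begin{proof}
Apply Proposition \ref{pop:triL} and \eqref{eq:le} (resp.\ Proposition \ref{pop:triU} and \eqref{eq:ge}) to the causal triangle with vertices $x,\alpha(s),\beta(t)$. This gives (vii) and (viii).

Since chronological pasts and futures are open, causally related pairs $(\alpha(s),\beta(t))$ accumulate at $s=t=0$. By monotonicity, the signed angle exists and is the infimum (resp.\ supremum) of the signed comparison angles of these pairs. Together with Corollary \ref{cor:T} this gives (ix), as well as the finiteness requirement in (x).

For causally related endpoints $p,q$, the inequality in (x) follows from (ix) by \eqref{eq:ge} (resp.\ \eqref{eq:le}). For unrelated endpoints it is trivial in the case of upper bounds. For lower bounds we may assume that the hinge is future-directed and $\tilde p\ll\tilde q$. Whenever $\alpha(s)\ll q$, we have $\tau(\alpha(s),q)\ge\tau(\tilde\alpha(s),\tilde q)\ge\tau(\tilde p,\tilde q)$, so the gap argument applies.

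In (xv) we may assume by continuity that all $\gamma(t_i)$ are causally related to $p$. Then one of $\gamma(t_1),\gamma(t_3)$ is timelike related to $p$. Monotonicity at this point is \eqref{eq:J1}, which is the required inequality by Lemma \ref{lem:J}.
\end{proof}

\begin{pop}[The remaining strict conditions]\label{pop:strict}
Let $X$ be regular and let $\le$ be closed in $U\times U$. Then the upper Jensen condition implies (v) and (vi), and the lower Jensen condition implies (xiv).
\end{pop}

\begin{proof}
For upper bounds let $\bar p\le\bar q$ in a comparison triangle for $\Delta(x,y,z)$. If $p$ is not the first point of its side, let $w\to p$ along this side with $w\ll p$. Then $w\ll q$ by Proposition \ref{pop:triU}, so $p\le q$. We argue dually if $q$ is not the last point of its side. Otherwise $p\in\{x,y\}$ and $q\in\{y,z\}$, so $p\le q$.

For lower bounds, \eqref{eq:4pt} holds by Proposition \ref{pop:4L}. Let $(y,x,z_1,z_2)$ be causal with $\hat z_1\le\hat z_2$. We show $z_1\le z_2$.

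\emph{Case 1: $x\ll z_1$.} Then also $x\ll z_2$. For inner $e\in[x,z_1]$, \eqref{eq:4ptx} and \eqref{eq:J1} give $\tma_x(e,z_2)\le\ma_{\hat x}(\hat z_1,\hat z_2)$. Hence $\tau(e,z_2)\ge\tau(\hat e,\hat z_2)>0$, and we let $e\to z_1$.

\emph{Case 2: $\tau(x,z_1)=0$.} Let $w\in[y,x]$ be inner. By Proposition \ref{pop:triL},
\begin{equation}\label{eq:w}
\tau(w,z_i)\le\tau(\hat w,\hat z_i),\qquad i=1,2.
\end{equation}
If both are equalities, then $(\hat y,\hat w,\hat z_1,\hat z_2)$ is a comparison configuration for $(y,w,z_1,z_2)$, and Case 1 applies. If $\hat z_1=\hat x$, both are equalities for the configuration $(y,x,z_1,x)$, so $z_1\le x\le z_2$.

Suppose then that $\hat z_1\ne\hat x$ and that one inequality in \eqref{eq:w} is strict. The causal segment $[\hat z_1,\hat z_2]$ meets the axis in $I^+(\hat x)$, so $r=\tau(x,z_2)>0$. Put
\[
\theta=\tma_x(y,z_2),\qquad\lambda=\frac{\md|yz_1|-\md|yx|}{\sn|yx|}>0 .
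\]
In Lemma \ref{lem:loc}, let a side $[\hat x,\hat z_1]$ of length $r_1$ and angle $\theta_1$ with the axis become null, so that $r_1\to0$ and $\sn r_1\cosh\theta_1\to\lambda$. Then $\Phi$ for the hinge $(\hat z_1,\hat x,\hat z_2)$ tends to $\md r-\lambda e^\theta\sn r$. Thus $\hat z_1\le\hat z_2$ means $\lambda e^\theta\le\md r/\sn r$, and $\hat z_1\ll\hat z_2$ means that this inequality is strict.

In the model, $\lambda$ and $\theta$ do not change when $\hat y$ is replaced by $\hat w$. By \eqref{eq:w}, the corresponding numbers for $(w,x,z_1,z_2)$ are therefore no larger, and one of them is smaller. So the comparison points of $z_1,z_2$ for this configuration are timelike related, and Proposition \ref{pop:4L} gives $z_1\ll z_2$.
\end{proof}

\section{Equivalences among curvature bounds}

We call notion (xiv) for lower bounds, and notions (v) and (vi) for upper bounds, \emph{exceptional}. These are the ones that deduce a relation $p\le q$ in $X$ from a relation in the model space.

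\begin{thm}[Equivalent notions of curvature bounds]\label{thm:main}
Let $X$ be a chronological Lorentzian pre-length space, $K\in\R$, and $U\subseteq X$ a $K$-domain. Consider the property that $U$ is a $(\ge K)$- (resp.\ $(\le K)$-)comparison neighbourhood in the senses (i)--(xv), where (vii)--(x) and (xv) are included whenever they are defined, i.e., if $X$ is regular.
\begin{enumerate}[label=(\alph*)]
\item All non-exceptional notions are equivalent to each other and to the lower (resp.\ upper) Jensen condition. For lower bounds, each of them implies \eqref{eq:T} in $U$.
\item Each exceptional notion implies the non-exceptional ones. If $X$ is regular and $\le$ is closed in $U\times U$, then all fifteen notions are equivalent.
\item Neither of the two assumptions in (b) can be omitted, even if $X$ is strongly causal.
\end{enumerate}
\end{thm}

\begin{proof}
Every notion implies the Jensen condition by Proposition \ref{pop:toJ}. The converse implications in (a) are Propositions \ref{pop:4L}, \ref{pop:triL}, \ref{pop:triU}, \ref{pop:4U} and \ref{pop:reg}, and \eqref{eq:T} is Corollary \ref{cor:T}. Part (b) follows from Proposition \ref{pop:strict}, and (c) from the next two examples.
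\end{proof}

\begin{ex}[Causal closedness is needed]\label{ex:closed}
In the Minkowski plane keep $\tau$ and $\ll$, but let $p\le q$ mean $p\ll q$ or $p=q$. This is a strongly causal and regular $0$-domain, and \eqref{eq:J} holds with equality. Every non-empty open set contains a timelike configuration with $z_1,z_2$ on opposite sides of the axis and on a common light ray. It also contains a timelike triangle in which $y$ shares a light ray with a point of $[x,z]$. These are their own comparison configurations, so the exceptional notions fail for $K=0$.
\end{ex}

\begin{ex}[Regularity is needed]\label{ex:regular}
This is a strongly causal variant of \cite[Example 3.5]{BHS26}. Let $X=\R\times\mathbb Z$ with the product order, and let $h(t)=\min\{t,0\}+\max\{t-1,0\}$. For $(s,n)\le(t,m)$ let $\tau$ be $h(t)-h(s)$ if $n=m$, and $t-s$ if $n<m$. Then $\tau$ is continuous, $\le$ is closed, and the reverse triangle inequality holds because $h$ is $1$-Lipschitz. The space is strongly causal: for $s<0$ and $t>1$ we have $I((s,n),(t,n))=(s,t)\times\{n\}$, and diamonds with tips on the levels $n\pm1$ cut this down to arbitrary open intervals.

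Each level is a $0$-domain on which \eqref{eq:J} holds with equality. On one level and for small $\eps>0$, the configuration $(-\eps,0,\eps,0)$ has $\hat z_1=\hat z_2$. In the triangle $\Delta(-\eps,\eps,2\eps)$, the vertex $\eps$ and the point $0$ of the opposite side have the same comparison point. As $\eps\not\le0$, the exceptional notions fail in every neighbourhood of $0$.
\end{ex}

\begin{rem}[Comparison with the earlier statement]
The examples call for two small amendments to \cite[Theorem 5.1]{BKR24}. By Example \ref{ex:closed}, local causal closedness is also needed to include (xiv) for lower bounds; it does appear in \cite[Proposition 4.19]{BKR24}. By Example \ref{ex:regular}, strong causality and local causal closedness alone do not yield (iii)$\Rightarrow$(v) for upper bounds.
\end{rem}

Comparison neighbourhoods for the four-point conditions need not be geodesic, while those for all other notions are. This is the only point to be addressed when passing from neighbourhoods to spaces.

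\begin{cor}[Curvature bounds for spaces]\label{cor:spaces}
Consider the property that $X$ has curvature bounded below (resp.\ above) by $K$.
\begin{enumerate}[label=(\alph*)]
\item The non-exceptional notions other than (xi)--(xiv) are equivalent whenever they are defined.
\item They hold if and only if $X$ is covered by $D_K$-geodesic comparison neighbourhoods for one, or equivalently each, non-exceptional four-point condition. If $X$ is strongly causal and every point has a $D_K$-geodesic neighbourhood, the word ``$D_K$-geodesic'' may be omitted from this criterion.
\item If, in addition, $X$ is regular and locally causally closed, all fifteen notions are equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
Only the last sentence of (b) and part (c) go beyond Theorem \ref{thm:main}. Given a point, strong causality provides a finite intersection $V$ of timelike diamonds which contains it and lies in a comparison neighbourhood, in a $D_K$-geodesic neighbourhood and, for (c), in a causally closed one. Being causally convex, $V$ is a $K$-domain. The comparison conditions restrict to $V$, so Theorem \ref{thm:main} applies.
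\end{proof}

\begin{cor}[Toponogov globalisation for triangle comparison]
Let $X$ be a connected, globally hyperbolic, regular Lorentzian length space with a time function. If $X$ has curvature bounded below by $K$ in the sense of timelike triangle comparison, then $X$ itself is a $(\ge K)$-comparison neighbourhood in this sense.
\end{cor}

\begin{proof}
The main theorem of \cite{BHNR23} is the same statement for angle comparison, with \eqref{eq:T} required for upper angles of timelike curves. Its hypothesis holds by Theorem \ref{thm:main} and Corollary \ref{cor:T}. Its conclusion gives triangle comparison on $U=X$ by Theorem \ref{thm:main}.
\end{proof}

\section{Angle comparison without the triangle inequality}

We have seen that \eqref{eq:T} follows from triangle comparison. In this final section we show that it does not follow from the other requirements in (ix) and (x).

\subsection{A metric counterexample}

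In a metric space, $\angle$ denotes the limit of Euclidean comparison angles between two unit speed geodesics from a common point.

\begin{thm}[Hinge comparison without a curvature bound]\label{thm:metric}
There is a complete geodesic metric space $Y$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Two geodesics from a common point make the angle $\pi$, unless one is an initial part of the other.
\item From every point there issue three geodesics with pairwise angles $\pi$.
\end{enumerate}
In particular, all angles exist and are at least as large as the corresponding comparison angles, but $Y$ has no lower curvature bound in the sense of Alexandrov.
\end{thm}

The last sentence follows because three angles at a point of an Alexandrov space sum to at most $2\pi$. We build $Y$ by adding segments one at a time. The distance \eqref{eq:new} to a new point is the Kantorovich distance to a mixture of the two endpoints.

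\begin{proof}
\emph{Step 1: Construction.} We define an increasing transfinite sequence of complete metric spaces $Y_\xi$ of diameter $1$, each with a family of \emph{marked} segments. Let $Y_0$ consist of three points at mutual distance $1$. At limit ordinals take the completion of the union. At a successor step we are given distinct $p,q\in Y_\xi$ that do not lie on a common marked segment. With $L=d(p,q)$, we attach a new marked unit speed segment $c\colon[0,L]\to Y_{\xi+1}$ from $p$ to $q$ and set
\begin{equation}\label{eq:new}
d(c(s),z)=\Bigl(1-\frac sL\Bigr)d(p,z)+\frac sL\,d(q,z),\qquad z\in Y_\xi .
\end{equation}
To see that this is a metric, let $T$ be uniformly distributed in $[0,1]$. Let $\iota(c(s))=q$ if $T<s/L$ and $\iota(c(s))=p$ otherwise, and let $\iota$ be the identity on $Y_\xi$. Then
\begin{equation}\label{eq:E}
d(u,v)=\mathbb E\,d(\iota u,\iota v)
\end{equation}
for all $u,v\in Y_{\xi+1}$, which gives the triangle inequality. Positivity is clear, and $Y_{\xi+1}$ is complete as the union of $Y_\xi$ and a compact set. By construction, two marked segments have at most one common point.

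We proceed in $\omega_1$ rounds. In each round we well-order the pairs of points present at its start and join them successively, skipping those already on a common marked segment. Let $Y$ be the union of all stages. Every sequence in $Y$ lies in some stage, so $Y$ is complete. Any two points lie on a marked segment, so $Y$ is geodesic.

\emph{Step 2: Random retractions.} For $\xi\le\eta$ there is a map $\iota$ from $Y_\eta$ to $Y_\xi$-valued random variables which satisfies \eqref{eq:E} and sends points of $Y_\xi$ to the corresponding constants. Indeed, take independent uniform variables $T_\zeta$ for $\xi\le\zeta<\eta$. We define $\iota$ on $Y_\zeta$ recursively, so that it depends only on variables with index less than $\zeta$. For the segment attached to $Y_\zeta$, put $\iota(c(s))=\iota(q)$ if $T_\zeta<s/L$ and $\iota(c(s))=\iota(p)$ otherwise. Then \eqref{eq:E} persists by independence and \eqref{eq:new}. At limit ordinals extend $\iota$ by continuity, using that the space of strongly measurable maps into $Y_\xi$ is complete for the metric $\mathbb E\,d$.

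Say that $v$ is \emph{between} $u$ and $w$ if $d(u,v)+d(v,w)=d(u,w)$, and call the three points \emph{collinear} in this case. By \eqref{eq:E} and the triangle inequality, $\iota v$ is then almost surely between $\iota u$ and $\iota w$.

\emph{Step 3: Any three distinct collinear points lie on a marked segment.} We prove this for $Y_\eta$ by induction. It is void for $\eta=0$.

Let $\eta=\xi+1$, with new segment $c$ from $p$ to $q$. Only triples with one or two points in the interior of $c$ need attention. If there is one, and $v,w\in Y_\xi$ are the other two points, then by Step 2 both $p,v,w$ and $q,v,w$ are collinear. Unless $\{v,w\}=\{p,q\}$, the induction hypothesis and the uniqueness of the marked segment through $v,w$ put $p$ and $q$ on a common earlier marked segment, which is excluded. If there are two, then with positive probability $\iota$ maps them to $p$ and $q$. So the third point is collinear with $p,q$, and for the same reason it equals $p$ or $q$. In both cases the triple lies on $c$.

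Let $\eta$ be a limit ordinal, let $u,v,w\in Y_\eta$ be distinct with $v$ between $u$ and $w$, and let $0<16\eps<\min\{d(u,v),d(v,w)\}$. Choose $\xi<\eta$ and $u_0,v_0,w_0\in Y_\xi$ at distance less than $\eps$ from $u,v,w$. Then
\[
\mathbb E\bigl[d(\iota u,u_0)+d(\iota v,v_0)+d(\iota w,w_0)\bigr]<3\eps .
\]
So some sample gives points $u',v',w'\in Y_\xi$ within $4\eps$ of $u,v,w$, with $v'$ between $u'$ and $w'$. They are distinct, hence lie on a marked segment.

At most one marked segment contains such a triple. Otherwise, let $v''$ be the middle point of the triple on the earlier of two such segments. By \eqref{eq:new}, $d(\cdot,v'')$ is affine along the later one. But it is at most $8\eps$ at the middle point of the triple there, and larger than $8\eps$ at the outer two, a contradiction. So the same marked segment occurs for all small $\eps$. Being compact, it contains $u,v,w$.

\emph{Step 4: Angles.} By Step 3, every geodesic of $Y$ is part of a marked segment. Let $\alpha,\beta$ be geodesics from $x$. If they lie on the same marked segment, (a) is clear. Otherwise let $\alpha$ lie on the later one, $c$. Then $x$ is an endpoint of $c$, say $x=p$, and \eqref{eq:new} gives
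\[
s+t\ge d(\alpha(s),\beta(t))\ge\Bigl(1-\frac sL\Bigr)t+\frac sL(L-t)=s+t-\frac{2st}{L}.
\]
The cosine of the Euclidean comparison angle is thus at most $-1+2(s+t)/L$, so $\angle(\alpha,\beta)=\pi$. This proves (a).

The marked segments through a point $x$ cover $Y$. If there were only finitely many, no other marked segment could exist, as it would meet each of them in at most one point. But the three marked segments joining the points of $Y_0$ have no common point. So infinitely many marked segments contain $x$, and (b) follows from (a).
\end{proof}

\subsection{The Lorentzian counterexample}

\begin{thm}[The axiom \eqref{eq:T} is not redundant]\label{thm:angle}
There is a strongly causal, regular and geodesic Lorentzian length space $X$, with complete background metric, closed causal relation and continuous time separation, such that:
\begin{enumerate}[label=(\alph*)]
\item All angles between timelike realizers exist and are finite, and $U=X$ satisfies all requirements of (ix) and (x) for the lower bound $K=0$ other than \eqref{eq:T}.
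\item No point has a $(\ge K)$-comparison neighbourhood, for any $K\in\R$ and in any of the senses (i)--(xv).
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=\R\times Y$ be the Lorentzian product with the space of Theorem \ref{thm:metric}, cf.\ \cite{AGKS19}. Thus $(t,p)\le(t',q)$ if $t'-t\ge d(p,q)$, and then $\tau=\sqrt{(t'-t)^2-d(p,q)^2}$. Clearly $\le$ is closed and $\tau$ is continuous. Causally related points are joined by realizers lying over geodesics of $Y$. Timelike diamonds form a basis of the topology and are localizing neighbourhoods, so $X$ is a strongly causal Lorentzian length space. Equality in the reverse triangle inequality forces equality both in the triangle inequality of $Y$ and in the reverse triangle inequality of the Minkowski plane. Hence $X$ is regular, and the timelike realizers from $(t_0,x)$ are the curves
\[
A(s)=\bigl(t_0\pm s\cosh r,\ \alpha(s\sinh r)\bigr),
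\]
where $r\ge0$ and $\alpha$ is a geodesic from $x$.

Let $B$ be a second such curve, with data $r',\beta$, and let $\sigma$ be the sign of the hinge. Let $\varphi(s,t)$ be the Euclidean comparison angle at $x$ between the projections of $A(s)$ and $B(t)$; its value is irrelevant if $rr'=0$. With
\[
Q(\varphi)=\sigma\cosh r\cosh r'+\sinh r\sinh r'\cos\varphi
\]
we have
\[
|A(s)B(t)|^2=\max\bigl\{0,\ s^2+t^2+2st\,Q(\varphi(s,t))\bigr\},
\]
and $\sigma\cosh\tma(A(s),B(t))=Q(\varphi(s,t))$ for causally related pairs. So the angle exists and
\[
\sigma\cosh\ma(A,B)=Q(\angle(\alpha,\beta)).
\]
Since $\varphi(s,t)\le\angle(\alpha,\beta)$ and $Q$ is decreasing, the inequalities in (ix) and (x) follow. This proves (a).

At any point take three geodesics of $Y$ with pairwise angles $\pi$. Lift them with the same $r>0$ to future-directed realizers $A,C$ and a past-directed realizer $B$. The last formula gives $\ma(A,C)=2r$ and $\ma(A,B)=\ma(B,C)=0$. So \eqref{eq:T} fails at every point. As in the proof of Corollary \ref{cor:spaces}, any comparison neighbourhood could be shrunk to a $K$-domain, and (b) follows from Theorem \ref{thm:main}.
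\end{proof}

\end{document}
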